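\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aone}{\mathbb A^1}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\be}{\beta}
\newcommand{\eps}{\varepsilon}
\newcommand{\simq}{\sim_{\QQ}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fut}{Fut}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\gr}{gr}

\title{Basis log canonical thresholds, conic fibrations,\\ and K\"ahler--Einstein edge metrics}
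\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article decides which asymptotically log del Pezzo surfaces of type (I.9B.$m$) carry a K\"ahler--Einstein edge metric, for every $m$ and every rational angle in the ample range. For $m\ge7$ we compute the basis log canonical threshold on this whole range. The method rests on a local estimate for valuations on a conic and applies in any dimension. It yields a necessary and sufficient condition for the existence of small angle metrics on every asymptotically log Fano manifold, with smooth irreducible boundary, whose anti-log-canonical fibration has relative dimension one.
\end{abstract}

\section{Introduction}

\subsection{Computing basis log canonical thresholds}

The basis log canonical threshold $\delta$ of Fujita--Odaka \cite{FO} detects the K-stability of a log Fano pair. It is an infimum over all divisorial valuations, so computing it requires a way to discard most of them. One way is the adjunction method of Abban--Zhuang \cite{AZ}. Another is a $\Gm$-action along the fibers of a fibration, which moves the problem to the base. The latter has been used for projective bundles \cite{ZZ}, for their blow-ups \cite{CD,Mal}, and for surfaces with two disjoint boundary sections \cite{Jin}.

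The pairs studied here are fibered in conics, and the boundary is an irreducible bisection. A fiberwise $\Gm$-action then exists only birationally and after a quadratic base change. We show that this weak symmetry, combined with the Abban--Zhuang refinement along the boundary, still reduces the problem by one dimension.

\subsection{The Calabi problem for asymptotically log Fano varieties}

Let $D$ be a smooth irreducible divisor on a complex projective manifold $X$ of dimension $n\ge2$. Call $\be\in(0,1)\cap\QQ$ \emph{admissible} if
$$L_\be:=-K_X-(1-\be)D$$
is ample. The pair $(X,D)$ is \emph{asymptotically log Fano} if all small $\be$ are admissible. In that case $-K_X-D$ is semiample and defines a contraction $\eta\colon X\to Z$.

Cheltsov--Rubinstein \cite{CR} conjectured that K\"ahler--Einstein edge (KEE) metrics of angle $2\pi\be$ along $D$ exist for all small $\be$ exactly when $\dim Z<n$. Necessity was proved in \cite{CR2,F16}, and the case $\dim Z=0$ in \cite{JMR}. Fujita--Liu--S\"u\ss--Zhang--Zhuang \cite{FLSZZ} disproved sufficiency. They showed that the base must be K-semistable, and that even this is not enough. Fujita \cite[\S1]{F22} pointed out that a good substitute for the conjecture was lacking.

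\subsection{The Calabi problem for the surfaces (I.9B.$m$)}

Let $\overline D\subset\PP^1\times\PP^1$ be a smooth curve of bi-degree $(1,2)$, so that the first projection restricts to a double cover $\overline D\to\PP^1$. Blow up $m\ge1$ points of $\overline D$ in distinct fibers, and let $D$ be the proper transform. The resulting pair $(X,D)$ is of type (I.9B.$m$). An angle is admissible if and only if $(m-4)\be<2$. Denote by
$$e\in\{0,1,2\}$$
the number of ramification points among the points blown up.

Cheltsov--Rubinstein--Zhang \cite[Theorem 1.3]{CRZ} proved uniform K-stability for $m\ge7$ and sufficiently small $\be$, through the bound $\delta\ge1+\be/100$. Fujita \cite[Theorem 1.3]{F22} computed $\delta$ for all $m$ when $\be<1/(7m)$. Three special configurations are understood for all angles \cite{FLSZZ}, \cite[Theorem 1.2]{F22}: the pair is K-unstable if $(m,e)=(1,1)$, K-semistable but not K-polystable if $(m,e)=(2,1)$, and K-polystable if $(m,e)=(2,2)$.

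\subsection{Main results}

We first settle all other configurations, with no smallness assumption on the angle.

\begin{theorem}\label{thm1}
Let $(X,D)$ be of type {\rm(I.9B.$m$)} and let $\be$ be admissible.
\begin{itemize}
\item[\rm(a)] If $m\ge3$ or $(m,e)=(2,0)$, then $(X,(1-\be)D)$ is uniformly K-stable.
\item[\rm(b)] If $(m,e)=(1,0)$, it is uniformly K-stable for $\be<\be_*:=(\sqrt{177}-3)/14=0.736\ldots$, and K-unstable for $\be>\be_*$.
\end{itemize}
Thus a KEE metric exists unless $(m,e)\in\{(1,1),(2,1)\}$, or $(m,e)=(1,0)$ and $\be>\be_*$.
\end{theorem}

For the surfaces treated in \cite{CRZ} we obtain the exact threshold.

\begin{theorem}\label{thm2}
If $m\ge7$, then for every admissible $\be$,
$$
\delta\big(X,(1-\be)D\big)=
\begin{cases}
\dfrac{3(1+2\be)\,(4-(m-4)\be)}{12-6(m-6)\be+(m-4)(m-6)\be^2}&\text{if }e=0,\\[3ex]
\dfrac{3(1+\be)\,(4-(m-4)\be)}{12-6(m-5)\be+(m-4)(m-5)\be^2}&\text{if }e\ge1.
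\end{cases}
$$
\end{theorem}

These are the expressions Fujita found for $\be<1/(7m)$. Their persistence is not automatic: for $m=1$ it fails, by Theorem \ref{thm1}(b).

Now let $n$ be arbitrary and $\dim Z=n-1$. Then $\pi:=\eta|_D$ has degree two. Let $Q\subset Z$ be its branch divisor and $\sigma$ the involution of $\CC(D)/\CC(Z)$. The pair $(Z,\frac12Q)$ is log Fano. When it is K-semistable, call a divisorial valuation $w$ on $Z$ \emph{critical} if its log discrepancy $A(w)$ for this pair equals its expected vanishing order. We will see that such a $w$ extends uniquely to $\CC(D)$.

Over $\CC(D)$, the generic fiber of $X\setminus D$ is $\Gm$. Let $z$ be a coordinate on it with a pole at the tautological point of $D$. Then $\varphi:=z\cdot\sigma(z)$ lies in $\CC(Z)$, and the leading term of $z$ at the pole is a rational section $\xi$ of $N:=\cO_D(D)$. Put
\begin{equation}\label{defs}
\Theta:=\tfrac12\dv(\pi^*\varphi)-\dv\xi,\qquad
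d\mu_\be:=\frac{n\,(-K_D+xN)^{n-1}}{L_\be^n}\,dx,\qquad
s:=\int_0^\be x\,d\mu_\be .
\end{equation}
Here $\mu_\be$ is a probability measure on $[0,\be]$. If $w$ has a unique extension to $\CC(D)$, again denoted $w$, set
\begin{equation}\label{Fdef}
F_\be(w):=A(w)-s\,w(\Theta)-\int_0^\be S_{-K_D+xN}(w)\,d\mu_\be(x),
\end{equation}
where $S$ is the expected vanishing order on $D$. For a conic bundle over a smooth base, with $\pi$ finite and discriminant $\Delta$, one has $w(\Theta)=\frac12w(\Delta)-w(Q)$.

\begin{theorem}\label{thm3}
Let $(X,D)$ be asymptotically log Fano with $\dim Z=n-1$. There is $\be_0>0$ such that, for rational $\be\in(0,\be_0)$, a KEE metric of angle $2\pi\be$ exists if and only if
\begin{itemize}
\item[\rm(i)] $(Z,\frac12Q)$ is K-semistable;
\item[\rm(ii)] $F_\be(w)\ge0$ for every critical $w$;
\item[\rm(iii)] every critical $w$ with $F_\be(w)=0$ is induced, up to scaling, by a one-parameter subgroup of $\Aut(X,D)$.
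\end{itemize}
Moreover, $(X,(1-\be)D)$ is K-semistable if and only if {\rm(i)} and {\rm(ii)} hold. It is uniformly K-stable if and only if they hold with strict inequality in {\rm(ii)}.
\end{theorem}

This corrects the Cheltsov--Rubinstein conjecture in relative dimension one. The necessity of (i) is due to \cite{FLSZZ}. The main content is the borderline case $\delta(Z,\frac12Q)=1$, to which all the surfaces (I.9B.$m$) belong. For them the critical valuations are the two points $p\in Q$, and $F_\be(\ord_p)=(m-2\ord_p\Delta)s/4$, which accounts for the counterexamples of \cite{FLSZZ}. In general, if the base is K-polystable, then (ii) and (iii) involve only one-parameter subgroups of $\Aut(Z,Q)$. We do not treat the case $0<\dim Z<n-1$.

Section \ref{sec:local} contains the local estimate. In Section \ref{sec:van} we deduce an upper bound for expected vanishing orders and determine a class of valuations for which it is sharp. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sec:surf}, and Theorem \ref{thm3} in Section \ref{sec:small}.

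\section{Preliminaries}

\subsection{The basis log canonical threshold}

Unless it is said to be trivial, a valuation is a positive rational multiple of $\ord_E$ for a prime divisor $E$ on a birational model. Its restriction to a subfield is again such a valuation, or trivial. For a big class $M$, let $S_M(v)=\operatorname{vol}(M)^{-1}\int_0^\infty\operatorname{vol}(M;v\ge t)\,dt$.

Let $(Y,B)$ be a log Fano pair and $M=-K_Y-B$. By \cite{FO,BJ},
$$\delta(Y,B)=\inf_v A_{Y,B}(v)/S_M(v),$$
where $A_{Y,B}$ is the log discrepancy. A \emph{product valuation} is a multiple of one induced by a one-parameter subgroup of $\Aut(Y,B)$. We use the following known facts.

\begin{itemize}
\item[(P1)] The pair is K-semistable if and only if $\delta\ge1$, and uniformly K-stable if and only if $\delta>1$ \cite{F19,Li,BJ}. If $\delta\le1$, the infimum is attained \cite[Theorem 1.2]{LXZ}. On a K-semistable pair, product valuations satisfy $A_{Y,B}=S_M$, and K-polystability means that no other valuation does \cite{BX}. K-polystability is equivalent to the existence of a K\"ahler--Einstein metric \cite[Theorem 1.6]{LXZ}, which for $(X,(1-\be)D)$ is a KEE metric \cite{JMR,GP}.
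\end{itemize}

\subsection{Special valuations}

A \emph{complement} is an effective $\Gamma\simq M$ such that $(Y,B+\Gamma)$ is log canonical (lc). For $\alpha>0$, call $v$ \emph{$\alpha$-special} if for every effective $G\simq M$ there is a complement $\Gamma\ge\alpha G$ having $v$ as an lc place.

\begin{itemize}
\item[(P2)] A valuation computing $\delta\le1$ is $\alpha$-special for all $\alpha<\delta/(\dim Y+1)$ \cite[\S3]{LXZ}.
\item[(P3)] An $\alpha$-special valuation induces a special test configuration whose central fiber has alpha invariant at least $\alpha$ \cite[\S4]{LXZ}. For $B=0$ and fixed $Y,\alpha$, these central fibers form a bounded family \cite{Jiang}. The Donaldson--Futaki invariant is a fixed positive multiple of $A_{Y,B}(v)-S_M(v)$ \cite{F19}.
\end{itemize}

The next tie-breaking statement is known, see \cite[\S4]{Xu}. We include the short proof.

\begin{lemma}\label{tie}
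If $v$ is $\alpha$-special, there are $\theta<1$ and an effective $\Gamma\simq\theta M$ such that $(Y,B+\Gamma)$ is lc and $v$ is its only lc place, up to scaling.
\end{lemma}

\begin{proof}
Take a log resolution $g\colon Y'\to Y$ with $v=\ord_E$, $E\subset Y'$, and $K_{Y'}+B'=g^*(K_Y+B)$, such that $B'+E$ has simple normal crossing support. Let $M_1$ be a general very ample divisor on $Y'$. Choose a complement $\Gamma_1$ containing $g(M_1)$ in its support and having $E$ as an lc place. Then $g^*\Gamma_1=aE+cM_1+P$, where $a=A_{Y,B}(E)$, $c>0$, and $P\ge0$ does not contain $E$.

The only lc place of $(Y',B'+aE)$ is $E$. By convexity the same holds for $(Y',B'+aE+(1-\eps)P)$ when $0<\eps<1$. For small $\eps$ the class $cM_1+\eps P-\eps g^*M$ is ample. Let $M_2$ be a general effective $\QQ$-divisor in it, and take $\Gamma=g_*(aE+(1-\eps)P+M_2)\simq(1-\eps)M$.
\end{proof}

\subsection{The fibration}

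From now on $(X,D)$ is asymptotically log Fano and $\dim Z=n-1$. By the base point free theorem, $H:=-K_X-D=\eta^*L$ with $L$ ample and Cartier. A general fiber is a smooth rational curve meeting $D$ twice.

Let $D\to D'\to Z$ be the Stein factorization of $\pi$. Since $-K_D=\pi^*L$, the variety $D'$ is Fano with canonical singularities, and the maps $D\to D'\to(Z,\frac12Q)$ are crepant. In particular, for every extension $w'$ of $w$ to $\CC(D)$,
$$A(w):=A_{Z,\frac12Q}(w)=A_D(w').$$
Call $w$ \emph{non-split} if the extension is unique. Volumes double under pull-back by a map of degree two. Hence the filtration of $\bigoplus_kH^0(D,-kK_D)$ by the minimum of the extensions of $w$ has expected vanishing order $S_L(w)$.

\section{Local estimates on conic fibrations}\label{sec:local}

The field $\CC(D)(z)$ is a quadratic extension of $\CC(X)$, with involution $\sigma(z)=\varphi/z$. Let $v$ be a valuation on $X$. Extend it to $\CC(D)(z)$, keeping the same letter, and set
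$$w:=v|_{\CC(Z)},\qquad w_1:=v|_{\CC(D)},\qquad w_2:=w_1\circ\sigma.$$
These may be trivial, in which case $A(w)=0$. Define
$$d=d(v):=A_{X,D}(v)-A(w),\qquad c_1:=v(z)-w_1(\xi),\qquad c_2:=v(\sigma z)-w_2(\xi).$$
The numbers $c_j$ do not depend on the choice of $z$, and changing the extension of $v$ exchanges the indices. Note that
\begin{equation}\label{csum}
c_1+c_2=w_1(\Theta)+w_2(\Theta).
\end{equation}
We compare $v$ with the possibly trivial Gauss valuation
$$\rho\Big(\sum_j g_jz^j\Big):=\min_j\{w_1(g_j)+j\,v(z)\},\qquad g_j\in\CC(D).$$
It has the same invariants $w_j,c_j$ as $v$.

\begin{lemma}\label{local}
One has $d(v)\ge0$ and $d(\rho)=0$. If $g=\sum_{|j|\le i}g_jz^j$ is nonzero, then
$$\rho(g)\le v(g)\le\rho(g)+2i\,d(v).$$
\end{lemma}

\begin{proof}
Let $\Omega$ generate $K_X+D$ over a neighborhood $U$ of the center of $w$. Over $\CC(D)$ we can write $\Omega=\frac{dz}z\wedge\omega$ with $\omega$ a rational top form on $D$. Taking residues gives $\omega=\pm\operatorname{Res}_D\Omega$, which generates $K_D$ over $U$. Log discrepancies with respect to a form are preserved by finite extensions, so
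$$A_{X,D}(v)=A_{D\times\PP^1,\,D\times\{0,\infty\}}(v).$$

Suppose $w$ is trivial. Then $v$ is a multiple of the order at a closed point of $\PP^1_{\CC(D)}$. If the point is $0$ or $\infty$, then $v=\rho$ and $d=0$. Otherwise $\rho$ is trivial and the multiple equals $d$. We conclude because $g$ has at most $2i$ zeros on $\Gm$.

Suppose next that $w_1$ is a multiple of $\ord_E$. Then $d$ is the log discrepancy of $v$ on $\operatorname{Spec}\cO_E\times\PP^1$, with boundary the closed fiber plus the sections $0,\infty$. Adjoin a root of a uniformizer of $\cO_E$ and multiply $z$ by a power of it. Both operations are crepant, so we may assume $v(z)=0$. Now $v$ is centered on $E\times\Gm$, and $\rho$ is a multiple of the order along this divisor. Thus $d(v)\ge0=d(\rho)$.

Dividing $g$ by a coefficient, assume $\rho(g)=0$. Then $g$ is regular, and its restriction to the closed fiber $\Gm$ has at most $2i$ zeros, counted with multiplicity. For $i\ge1$, inversion of adjunction shows that the boundary $E\times\Gm+\frac1{2i}\dv g$ is lc along that fiber. This means $v(g)\le2i\,d$. The case $i=0$ is clear.
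\end{proof}

In particular, $d(v)=0$ if and only if $v=\rho$. So over a non-split $w$ there is exactly one valuation on $X$ with $d=0$ and $c_1=c_2$. It is the Gauss valuation giving $z$ the weight $\frac12w(\varphi)$, and we denote it by $v_w$.

\begin{lemma}\label{conic}
Suppose that $Z$ is smooth, $\eta$ is a conic bundle with discriminant $\Delta$, and $\pi$ is finite.
\begin{itemize}
\item[\rm(a)] $c_1+c_2=w(\Delta)-2w(Q)$, and $N+\sigma^*N\simq\pi^*(2Q-\Delta)$.
\item[\rm(b)] If $w(Q)=0$, then $v(D)=\max\{0,-c_1,-c_2\}$.
\item[\rm(c)] If $n=2$ and $w=\ord_p$ with $p\in Q$, then $v(D)\le-\min\{c_1,c_2\}$, with equality for $v=v_w$.
\end{itemize}
\end{lemma}

\begin{proof}
Work near the center of $w$. Write $\pi_*\cO_D=\cO_Z[\sqrt q]$, and let $\zeta$ generate $N$. Choose a basis $1,y_1,y_2$ of $\eta_*\cO_X(D)$ such that $y_1,y_2$ restrict to $\zeta,\sqrt q\,\zeta$. After completing the square, $X\setminus D$ has the equation
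$$y_2^2=qy_1^2+2ay_1+b,\qquad\text{and}\qquad\Delta=\dv(a^2-qb).$$
We may take
$$z=y_1+\frac aq+\frac{y_2}{\sqrt q},\qquad \sigma z=y_1+\frac aq-\frac{y_2}{\sqrt q},\qquad\varphi=\frac{a^2-qb}{q^2},\qquad\xi=2\zeta.$$
The divisor $\Theta+\sigma^*\Theta$ does not depend on $z$, so it equals $\pi^*(\Delta-2Q)$. As $\Theta\simq-N$, this proves (a).

With these choices $c_1=v(z)$ and $c_2=v(\sigma z)$. Also $v(D)=\max\{0,-v(y_1),-v(y_2)\}$, which gives (b).

In (c), $\Delta$ is reduced because $X$ is smooth. If $p\notin\Delta$, then $w(a/q)=-1$, and if $p\in\Delta$, then $w(a/q)\ge0$. In both cases $w(a/q)\ge\frac12(c_1+c_2)$ and $c_1+c_2<0$. Now use $y_1=\frac12(z+\sigma z)-a/q$ and $y_2=\frac12\sqrt q\,(z-\sigma z)$.
\end{proof}

\section{Vanishing order estimates}\label{sec:van}

Fix an admissible $\be$, and abbreviate
$$A_\be(v):=A_{X,(1-\be)D}(v)=A(w)+d+\be v(D),\qquad\Fut_\be(v):=A_\be(v)-S_{L_\be}(v).$$

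\subsection{An upper bound}

Let $V_{k,i}=H^0(X,kH+iD)$ and $W_{k,i}=H^0(D,-kK_D+iN)$. For $1\le i\le\be k$ the divisor $(k+1)H+iD$ is ample, so Kodaira vanishing gives $V_{k,i}/V_{k,i-1}=W_{k,i}$. For $f\in V_{k,i}$, let $v^\circ(f)$ be its value as a rational section of $kH$. Define a multiplicative filtration on the spaces $W_{k,i}$ by
$$\bar v(h):=\max\{v^\circ(f):f\in V_{k,i},\ f|_D=h\}.$$

For a linearly bounded multiplicative filtration $\chi$ on these spaces, let $S_x(\chi)$ be the limit, along the ray $i=xk$, of the mean jumping number divided by $k$. The jumping numbers of $v^\circ$ on $V_{k,\be k}$ are those of the successive quotients. Slicing the Okounkov body of $L_\be$ by the order along $D$ (see \cite[\S4]{LM} and \cite[\S\S2--3]{AZ}) therefore gives
\begin{equation}\label{slice}
S_{L_\be}(v)=\be v(D)+\int_0^\be S_x(\bar v)\,d\mu_\be,\qquad
\Fut_\be(v)=A(w)+d-\int_0^\be S_x(\bar v)\,d\mu_\be .
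\end{equation}

\begin{prop}\label{upper}
For $h\in W_{k,i}$ put $\chi_v(h):=\min_{j=1,2}\{w_j(h)+ic_j\}$. Then $\bar v\le\bar\rho+2id$ and $\bar\rho\le\chi_v$. Consequently,
\begin{equation}\label{main}
\Fut_\be(v)-(1-2s)d\ \ge\ \Fut_\be(\rho)\ \ge\ A(w)-\int_0^\be S_x(\chi_v)\,d\mu_\be .
\end{equation}
\end{prop}

\begin{proof}
Trivialize $L$ near the center of $w$. A lift $f$ of $h$ becomes a $\sigma$-invariant Laurent polynomial $g=\sum_{|j|\le i}g_jz^j$ with $v^\circ(f)=v(g)$. So Lemma \ref{local} gives the first inequality. Moreover $h=g_i\xi^i$, and invariance gives $g_{-i}=\sigma(g_i)\varphi^i$. The two extreme terms of $g$ thus have values $w_1(h)+ic_1$ and $w_2(h)+ic_2$, whence $\rho(g)\le\chi_v(h)$. Now apply \eqref{slice}.
\end{proof}

If $w$ is non-split or trivial, \eqref{csum} and \eqref{main} give
\begin{equation}\label{nonsplit}
\Fut_\be(v)\ge F_\be(w)+\tfrac s2|c_1-c_2|+(1-2s)d,
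\end{equation}
where $F_\be$ of the trivial valuation is zero. In particular,
\begin{equation}\label{triv}
\Fut_\be(v)>0\quad\text{if $w$ is trivial and $s<\tfrac12$,}
\end{equation}
since $d=0$ and $c_1=c_2$ would force $v$ to be trivial.

We record a consequence valid in every dimension, for angles that need not be small.

\begin{cor}\label{prop}
In the setting of Lemma \ref{conic}, suppose $N\equiv-\kappa K_D$, and let $B_\be:=(\frac12-s)Q+\frac s2\Delta$. Then
\begin{equation}\label{even}
S_x(\chi_v)\le(1+\kappa x)S_L(w)+x\big(\tfrac12w(\Delta)-w(Q)\big).
\end{equation}
If $s<\frac12$ and $(Z,B_\be)$ is a K-semistable (respectively, uniformly K-stable) log Fano pair, then so is $(X,(1-\be)D)$.
\end{cor}

\begin{proof}
As $D$ is Fano, $\sigma^*N\cong N$. So $\sigma$ induces an automorphism of $W_{k,i}$ exchanging $w_1$ and $w_2$. The sum of the jumping numbers of $\min\{w_1+t,w_2-t\}$ is then an even function of $t$. It is concave, as one sees in a basis compatible with both $w_1$ and $w_2$. Hence it is largest at $t=0$, which gives \eqref{even}.

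By Lemma \ref{conic}(a), $-K_Z-B_\be\equiv(1+\kappa s)L$. So the right side of \eqref{main} is at least $A_{Z,B_\be}(w)-S_{-K_Z-B_\be}(w)$. Conclude by \eqref{triv} and (P1).
\end{proof}

\subsection{The case of equality}

\begin{prop}\label{lift}
Let $w$ be $\alpha$-special for $(Z,\frac12Q)$, for some $\alpha>0$. Then $w$ is non-split, and $\Fut_\be(v_w)=F_\be(w)$ for every admissible $\be$.
\end{prop}

\begin{proof}
Take $\Gamma\simq\theta L$ as in Lemma \ref{tie}. The lc places of $(D,\pi^*\Gamma)$ are the extensions of $w$, and $-K_D-\pi^*\Gamma$ is nef and big. If there were two extensions, the corresponding divisors on a log resolution would meet, by Koll\'ar--Shokurov connectedness. This would produce further lc places. So $w$ is non-split.

Let $\Gamma^+\simq L$ be the sum of $\Gamma$ and a general divisor, and let $v=v_w$. By Lemma \ref{local}, $(X,D+\eta^*\Gamma^+)$ is an lc Calabi--Yau pair with lc place $v$. Rescale so that $v$, the extension of $w$, $A(w)$ and $w(\Theta)$ are integral. By \eqref{slice} and Proposition \ref{upper}, it suffices to prove, for fixed $1\le i\le\be k$ and nonzero $h\in W_{k,i}$, that
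\begin{equation}\label{goal}
\bar v(h)\ge w(h)+i\,w(\Theta).
\end{equation}

\emph{Step 1: a degeneration.} We follow the construction in \cite[Appendix A]{BLX}. The valuation $\sum g_jt^j\mapsto\min_j\{v(g_j)+j\}$ is the order along a divisor $X_0$ over $X\times\Aone$. It is an lc place of the Calabi--Yau pair with boundary $(D+\eta^*\Gamma^+)\times\Aone+X\times\{0\}$. Since $X\times\Aone$ is of Fano type over $\Aone$, by \cite{BCHM} we can extract $X_0$ and then contract the proper transform of $X\times\{0\}$ by a minimal model program.

We obtain a $\QQ$-factorial variety $\cX$, of Fano type over $\Aone$, which equals $X\times\Gm$ over $t\ne0$ and has $\dv t=X_0$. Let $\cD$ be the closure of $D\times\Gm$, and $\cH:=-K_{\cX/\Aone}-\cD$. After a further minimal model program, $(k+1)\cH+i\cD$ is nef and big over $\Aone$. This program consists of flips inside $X_0$, because the divisor is ample on the other fibers and $X_0\equiv0$.

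\emph{Step 2: the components of $\cD\cap X_0$.} Let $P$ be such a component. The transform of the Calabi--Yau pair is lc, and $X_0$ is Cartier. By adjunction to the normalization of $\cD$ \cite[\S4.1]{Kol}, $(\cX,\cD+X_0)$ has simple normal crossings at the generic point of $P$, and $P$ is an lc place of
$$\big(D\times\Aone,\ \pi^*\Gamma^+\times\Aone+D\times\{0\}\big).$$
Hence $\ord_Pt=1$, and $\ord_P$ restricts to $bw$ on $\CC(D)$ for some $b\ge0$.

Regard any $f\in V_{k',i'}$ with $f|_D\ne0$ as a rational section of $k'\cH+i'\cD$ that is constant in $t$. The definition of log discrepancy gives
$$\ord_{X_0}f=v^\circ(f)-k'A(w),\qquad\ord_P(f|_D)=b\big(w(f|_D)-k'A(w)\big)+i'c,$$
where the constant $c$ compares $\cO(\cD)|_\cD$ with the pull-back of $N$ at $P$. The section $t^{-\ord_{X_0}f}f$ is regular on $\cX$, so
\begin{equation}\label{compare}
\ord_P(f|_D)\ge\ord_{X_0}f.
\end{equation}

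For $i'=0$ this reads $(b-1)(w(f)-k'A(w))\ge0$ for all nonzero $f\in H^0(Z,k'L)$. A general $f$ has $w(f)=0$, while the section defining $\frac{k'}\theta\Gamma$ has $w(f)>k'A(w)$. Therefore $b=1$.

Next take $i'=1$ and $f=(z+\sigma z)f_0$, where $f_0\in H^0(Z,k'L)$ cancels the vertical poles of $z+\sigma z\in\CC(X)$. Then $v^\circ(f)=w(f|_D)+w(\Theta)$, and \eqref{compare} gives $c\ge w(\Theta)$.

\emph{Step 3: lifting.} Put $\lambda=w(h)+i\,w(\Theta)-kA(w)$, and consider the sheaf
$$\mathcal G:=\cO_\cX(k\cH+i\cD)/\cO_\cX(k\cH+(i-1)\cD).$$
By Step 2, $t^{-\lambda}h$ is a section of $\mathcal G$ outside codimension two in $\cD$. The two divisorial sheaves are Cohen--Macaulay \cite[Corollary 5.25]{KM}. Hence so is $\mathcal G$, and the section extends over $\cD$.

Since $k\cH+(i-1)\cD-K_{\cX/\Aone}=(k+1)\cH+i\cD$, Kawamata--Viehweg vanishing lifts it to a section $\sum_jt^jf_j$ of $\cO_\cX(k\cH+i\cD)$, with $f_j\in V_{k,i}$. Then $f_{-\lambda}|_D=h$. By the definition of $\ord_{X_0}$, each term $t^jf_j$ is regular along $X_0$. So $v^\circ(f_{-\lambda})-kA(w)\ge\lambda$, which is \eqref{goal}.
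\end{proof}

\section{Basis log canonical thresholds of the surfaces}\label{sec:surf}

Let $(X,D)$ be of type (I.9B.$m$). Then $Z=\PP^1$ and $\deg L=1$. The divisors $Q$ and $\Delta$ are reduced, of degrees $2$ and $m$, and have $e$ common points. Put $r=m-4$, so that $\kappa=-r/2$, and
$$\ell_x:=\deg(-K_D+xN)=2-rx,\qquad V:=\int_0^\be\ell_x\,dx=\frac{\be(4-r\be)}2.$$
Then
$$d\mu_\be=\frac{\ell_x\,dx}V,\qquad s=\frac{2\be(3-r\be)}{3(4-r\be)}.$$
The mean $s$ increases with $\be$, and $s\le\be/2$ if $m\ge4$.

When $w$ is nontrivial we scale $v$ so that $w=\ord_p$. Let $\nu=\ord_p\Delta\in\{0,1\}$. By \eqref{main} and \eqref{even},
\begin{equation}\label{J}
\Fut_\be(v)-(1-2s)d\ge A(w)-\int_0^\be S_x(\chi_v)\,d\mu_\be\ge J(p):=
\begin{cases}
\frac14(m-2\nu)s,&p\in Q,\\[.5ex]
\frac12+\frac14(r-2\nu)s,&p\notin Q.
\end{cases}
\end{equation}
For $p\notin Q$ we also need the exact value of $S_x(\chi_v)$. Here $w_1,w_2$ are the orders at two distinct points of $D\cong\PP^1$. Say $c_1\ge c_2$, and let $a=x(c_1-c_2)$. Counting sections,
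\begin{equation}\label{split}
S_x(\chi_v)=xc_2+\frac1{\ell_x}\int_0^\infty\big(\ell_x-t-(t-a)_+\big)_+dt
=xc_2+\frac{\ell_x}2-\frac{(\ell_x-a)_+^2}{4\ell_x}.
\end{equation}
For fixed $c_1+c_2$, this is non-increasing in $c_1-c_2$.

\subsection{Proof of Theorem \ref{thm1}}

By (P1), uniform K-stability amounts to $\Fut_\be(v)>0$ for all $v$. There are three cases.

\begin{claim}
If $m\ge3$, the pair is uniformly K-stable.
\end{claim}

\begin{proof}
If $s<\frac12$, then $J>0$, and \eqref{triv} and \eqref{J} apply. This covers $m\ge4$. It also covers $m=3$ with $\be\le0.94$, since there $s<\frac12$ is equivalent to $4\be^2+9\be<12$.

Let $m=3$ and $\be>0.94$. Then $X$ is the quintic del Pezzo surface, for which $\delta(X)=15/13$ \cite[\S2]{ACC}. We have $A_\be\ge\be A_X$. Since $-K_X-L_\be$ is effective, also $L_\be^2\,S_{L_\be}\le5S_{-K_X}$. As $L_\be^2=\be(4+\be)$, we get $\delta\ge\frac3{13}\be^2(4+\be)>1$.
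\end{proof}

\begin{claim}
If $(m,e)=(2,0)$, the pair is uniformly K-stable.
\end{claim}

\begin{proof}
Here $X$ is the toric sextic del Pezzo surface. The polygon of $L_\be$ is a centrally symmetric hexagon with sides $1,\be,\be,1,\be,\be$ and lattice widths $2\be,1+\be,1+\be$. By the toric formula \cite[\S7]{BJ}, $S_{L_\be}\le\frac{1+\be}2A_X$ for all valuations. Thus
$$\Fut_\be(v)\ge\tfrac{1-\be}2\big(A_{X,D}(v)-v(D)\big).$$
Suppose $\Fut_\be(v)\le0$. Then $v(D)\ge A_{X,D}(v)$. Since $\Fut_\be(\ord_D)=s>0$, the center of $v$ is a point $P\in D$, and $A_{X,D}(v)>0$.

Inversion of adjunction gives $\bar v(h)\le A_{X,D}(v)\ord_Ph-i\,v(D)$ on $W_{k,i}$. Therefore
\begin{equation}\label{adj}
S_x(\bar v)\le(1+x)A_{X,D}(v)-x\,v(D).
\end{equation}
Integrating, $\Fut_\be(v)\ge s\,(v(D)-A_{X,D}(v))\ge0$. So \eqref{adj} is an equality for almost all $x$.

On the other hand, $S_x(\bar v)\le S_L(w)+O(x)$ by Proposition \ref{upper} and \eqref{even}. Letting $x\to0$ gives $0<A(w)+d\le S_L(w)$. Hence $w=\ord_p$ with $p\in Q$, and $d=0$. Now \eqref{J} gives $\Fut_\be(v)\ge s/2>0$, a contradiction.
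\end{proof}

\begin{claim}
Theorem \ref{thm1}(b) holds.
\end{claim}

\begin{proof}
The surface is toric. Let $E+E'$ be the singular fiber, with $E$ the exceptional curve. The polygon of $L_\be$ is $\{(u_1,u_2)\in[0,1+\be]\times[0,2\be]:u_1+u_2\ge\be\}$, and $E,E'$ correspond to the sides $u_1+u_2=\be$ and $u_1=0$. Its barycenter (cf.\ \cite{FLSZZ,F22}) gives
$$S_{L_\be}(E)=\frac{6+12\be+7\be^2}{12+9\be}>S_{L_\be}(E')=\frac{6+12\be+5\be^2}{12+9\be}.$$
So $S_{L_\be}(E)-1$ has the sign of $7\be^2+3\be-6$, and $E$ destabilizes when $\be>\be_*$.

Let $\be<\be_*$. Then $s<\frac12$, and $J(p)>0$ for $p\notin\Delta$. By \eqref{triv} and \eqref{J}, only $p\in\Delta$ remains, and by \eqref{main} it suffices to show $\Fut_\be(\rho)>0$.

If $\rho(D)=0$, then $A_X(\rho)=1=\rho(E+E')$, so $\rho$ is monomial in $E$ and $E'$. The function $\Fut_\be$ is linear on this toric cone and positive on its two rays.

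If $\rho(D)>0$, Lemma \ref{conic} gives $c_1+c_2=1$ and $c_2<0$. So \eqref{split} is at most its value at $(c_1,c_2)=(1,0)$, namely $(1+4x+\frac72x^2)/\ell_x$. The integral of this against $\mu_\be$ is $S_{L_\be}(E)<1=A(w)$.
\end{proof}

Together with (P1) and the three configurations from \cite{FLSZZ}, this proves Theorem \ref{thm1}.

\subsection{Proof of Theorem \ref{thm2}}

Now $r\ge3$ and $y:=r\be<2$. For $\nu=0,1$ put
$$\eps_\nu:=\frac{(m-2\nu)s}{2+(4-2\nu)\be}.$$
Let $\eps=\eps_0$ if $e=0$, and $\eps=\eps_1$ otherwise. The formulas in Theorem \ref{thm2} are $1/(1-\eps)$, so we must show that $\inf_v\Fut_\be(v)/A_\be(v)=\eps$. From $y<2$ and $y(3-y)\le4-y$ we get
\begin{equation}\label{epsineq}
\eps_1<\eps_0<\frac s\be\le\frac12,\qquad s\le\frac2{3r}\le\frac29.
\end{equation}

If $p\in Q$, then $w=\ord_p$ computes $\delta(Z,\frac12Q)=1$. By (P2), Proposition \ref{lift} and Lemma \ref{conic}(c),
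$$\Fut_\be(v_w)=J(p),\qquad A_\be(v_w)=\tfrac12+\big(1-\tfrac\nu2\big)\be.$$
The ratio is $\eps_\nu$, so the value $\eps$ is attained. Since $1-2s>\eps$, the lower bound follows from \eqref{main} and the next claim.

\begin{claim}
For every $v$, the number $T:=A(w)-\int_0^\be S_x(\chi_v)\,d\mu_\be$ is at least $\eps\,(A(w)+\be v(D))$.
\end{claim}

\begin{proof}
Let $\tau=\frac12|c_1-c_2|$ and $\gamma=v(D)$. If $w$ is trivial, then $T=s\tau$ and $\gamma=\tau$. If $p\in Q$, then $T=J(p)+s\tau$ and $\gamma\le1-\frac\nu2+\tau$ by Lemma \ref{conic}. If $p\notin Q$ and $\gamma=0$, then $T\ge J(p)>\frac12$. In each case \eqref{epsineq} finishes the proof.

It remains to treat $p\notin Q$ and $\gamma>0$. Then $c_2=-\gamma$ and $c_1-c_2=2\gamma+\nu$. By \eqref{split},
$$T=s\Big(\gamma+\frac r2\Big)+\frac I{4V},\qquad I:=\int_0^\be\big(2-(r+2\gamma+\nu)x\big)_+^2\,dx.$$
A direct computation gives
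$$\eps_0(1+\be\gamma)-s\Big(\gamma+\frac r2\Big)=\frac{s(2-\gamma)(2-y)}{2+4\be}.$$
So we are done if $\gamma\ge2$. If $\gamma<2$, it suffices to show
$$I\ge4Vs(2-y)=4\be^2\Big(1-\frac y3\Big)(2-y).$$
Since $y(2-y)\le1$ and $y(1-\frac y3)\le\frac34$, the right side is at most $\min\{4\be/r,\,3/r^2\}$. Since $r+2\gamma+\nu\le r+5$, the left side is at least $\frac43\min\{\be,\,2/(r+5)\}$. The inequality follows, as $r\ge3$ implies $9(r+5)\le8r^2$.
\end{proof}

\section{Small angles in any dimension}\label{sec:small}

We return to arbitrary $n$ and prove Theorem \ref{thm3}. We first show that a destabilizing valuation lies over a special one, and then replace the latter by a critical one. Throughout, $\be<\frac12$, so $s<\frac12$. Constants $C$ do not depend on $\be$ or on the valuations.

\begin{claim}\label{special}
There is $\alpha>0$ with the following property. If $\be$ is small and $v$ computes $\delta(X,(1-\be)D)\le1$, then $w$ is nontrivial and $\alpha$-special for $(Z,\frac12Q)$.
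\end{claim}

\begin{proof}
Nontriviality follows from \eqref{triv}. The classes $-K_D+xN$ are dominated by a fixed ample class, whose alpha invariant is positive. So for any valuation on $X$, \eqref{csum} gives
$$S_x(\chi_v)\le\tfrac12\sum_{j=1,2}\big(S_{-K_D+xN}(w_j)+x\,w_j(\Theta)\big)\le CA(w).$$
By \eqref{slice} and Proposition \ref{upper}, $S_{L_\be}\le CA_\be$. Hence $\delta$ is bounded below uniformly in $\be$. By (P2), a minimizer $v$ is $2\alpha$-special for a fixed $\alpha>0$.

Fix an effective $G_0\simq L$ whose support contains $Q$, and let $G\simq L$ be any effective divisor. Apply the definition to $\be D+\frac12\eta^*(G+G_0)\simq L_\be$. We obtain an lc Calabi--Yau pair $(X,B)$ with lc place $v$ and
$$B\ge(1-\be)D+\alpha\,\eta^*(G+G_0).$$
In relative dimension one, the moduli part of the canonical bundle formula is b-semiample \cite[Theorem 8.1]{PS}. So there is an lc Calabi--Yau pair $(Z,B_Z)$ such that
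$$A_{Z,B_Z}(u|_{\CC(Z)})\le A_{X,B}(u)\quad\text{for every valuation $u$ on $X$}.$$
In particular, $w$ is an lc place of $(Z,B_Z)$.

Let $E\subset Z$ be a prime divisor. If $E\not\subset Q$, take for $u$ the order along a component of $\eta^{-1}(E)$ dominating $E$, scaled to restrict to $\ord_E$. This gives $\ord_EB_Z\ge\alpha\ord_EG$. If $E\subset Q$, take $u=v_{\ord_E}$. This gives
$$\ord_EB_Z\ge\tfrac12-\be u(D)+\alpha\ord_E(G+G_0).$$
Only finitely many $u$ occur in the second case. So for small $\be$, independently of $G$, the complement $B_Z-\frac12Q$ is at least $\alpha G$.
\end{proof}

Fix this $\alpha$, and let $R_k=H^0(D,-kK_D)$. For non-split $w$ put $F_0(w)=A(w)-S_L(w)$. For a rational section $h$ of $-kK_D$ put $\hat w(h)=w(h)-kA(w)$.

\begin{claim}\label{near}
Suppose $(Z,\frac12Q)$ is K-semistable. For every $\alpha$-special $w$ there is a non-split $w_0$, critical or trivial, such that
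$$|\hat w(h)-\hat w_0(h)|\le CkF_0(w)\qquad\text{for all $k$ and all nonzero }h\in R_k.$$
\end{claim}

\begin{proof}
The double cover $D'$ is K-semistable \cite{LZ}. Pushing divisors down to $Z$ and pulling complements back shows that $w$ is $\frac\alpha2$-special on $D'$. By the boundedness in (P3), there is $k_0$, independent of $w$, such that $\gr_w\bigoplus_lR_{lk_0}$ is generated in degree one.

Scale $w$ to be integral. Choose a basis $h_0,\dots,h_M$ of $R_{k_0}$ that is compatible with $w$ and consists of $\sigma$-eigenvectors. Let $\lambda=(w(h_j))_j$. Any weight vector $\lambda'$ on this basis generates a $\sigma$-invariant filtration $\chi_{\lambda'}$ of $\bigoplus_lR_{lk_0}$, and $\chi_\lambda=w$.

Consider the Gr\"obner fan of the ideal of $D'\subset\PP^M$, taking terms of lowest weight as initial. The vector $\lambda$ lies in a closed cone $\Sigma$ attached to a monomial initial ideal. The standard monomials are compatible with $\chi_{\lambda'}$ for every $\lambda'\in\Sigma$. Hence the Donaldson--Futaki invariants of the test configurations given by integral $\lambda'\in\Sigma$ are the values of a linear function $\phi$. We have $\phi\ge0$ on $\Sigma$ by K-semistability, and $\phi(\lambda)=F_0(w)$ after a fixed normalization.

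Only finitely many monomial ideals have a given Hilbert function \cite{Mac}. The monomial ideal determines $\phi$ and bounds the degrees in the reduced Gr\"obner basis, whose supports determine $\Sigma$. So $(\Sigma,\phi)$ belongs to a finite list independent of $w$. Write $\lambda$ as a nonnegative rational combination of fixed integral generators of $\Sigma$, and discard the generators on which $\phi>0$. This produces a rational $\lambda_0\in\Sigma$ with
$$\phi(\lambda_0)=0,\qquad|\lambda-\lambda_0|\le CF_0(w).$$

Normalization does not increase the Donaldson--Futaki invariant. By Li--Xu \cite{LX}, a normal ample test configuration of a K-semistable Fano variety with vanishing invariant is special or trivial, after a base change. On filtrations, normalization and base change amount to homogenization (see \cite{BHJ}). Thus there are a constant $c$ and a $\sigma$-invariant $w_0$, critical or trivial, such that
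$$\lim_{l\to\infty}\frac{\chi_{\lambda_0}(h^{lk_0})}{lk_0}=w_0(h)+kc,\qquad h\in R_k.$$
Consequently $|w(h)-w_0(h)-kc|\le CkF_0(w)$. Averaging gives $|S_L(w)-S_L(w_0)-c|\le CF_0(w)$. Hence $|A(w)-A(w_0)-c|\le(C+1)F_0(w)$, and the claim follows.
\end{proof}

\begin{claim}\label{lip}
For $w$ and $w_0$ as in Claim \ref{near},
$$|F_\be(w)-F_\be(w_0)-F_0(w)|\le C\be F_0(w).$$
\end{claim}

\begin{proof}
As $-K_D$ is big, we can fix $b\in\mathbb N$ and a nonzero $g\in H^0(D,-bK_D-N)$. Then $\psi:=g^2\xi^2/\varphi$ is a rational section of $-2bK_D$. On $W_{k,i}$ consider the filtration
$$\chi^w(h):=w(h)+i\,w(\Theta)-kA(w)=\hat w(hg^i)-\tfrac i2\hat w(\psi).$$
By \eqref{Fdef}, $F_\be(w)=-\int_0^\be S_x(\chi^w)\,d\mu_\be$. Since $\psi$ is a ratio of two fixed homogeneous elements of $\bigoplus_kR_k$, Claim \ref{near} gives $|\hat w(\psi)-\hat w_0(\psi)|\le CF_0(w)$.

Let $i=xk$ and $k\to\infty$. The relative codimension of $g^iW_{k,i}$ in $R_{k+bi}$ tends to
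$$1-\frac{(-K_D+xN)^{n-1}}{(1+bx)^{n-1}(-K_D)^{n-1}}=O(x).$$
The sum of the jumping numbers on $R_{k+bi}$ is the sum on this subspace plus the sum on the quotient. On each of the two, the means for $\hat w$ and $\hat w_0$ differ by at most $CkF_0(w)$. On all of $R_{k+bi}$, the difference of the means divided by $k$ tends to $-(1+bx)F_0(w)$. Therefore
$$\big|S_x(\chi^w)-S_x(\chi^{w_0})+F_0(w)\big|\le CxF_0(w).$$
Integrating proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
If $(Z,\frac12Q)$ is K-unstable, let $w$ compute its threshold. By (P2) and Proposition \ref{lift}, $\Fut_\be(v_w)=F_\be(w)\to F_0(w)<0$ as $\be\to0$. So $(X,(1-\be)D)$ is K-unstable for small $\be$. From now on assume (i).

A critical $w$ computes $\delta(Z,\frac12Q)=1$. By (P2) and Proposition \ref{lift}, it is non-split and
\begin{equation}\label{crit}
\Fut_\be(v_w)=F_\be(w).
\end{equation}
By (P1), this proves that the stated conditions are necessary in all three assertions.

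Conversely, assume (ii). Take $\be_0$ so small that Claim \ref{special} applies and $C\be_0\le\frac12$ in Claim \ref{lip}. If $\delta(X,(1-\be)D)>1$, there is nothing to prove. Otherwise let $v$ be any valuation computing $\delta\le1$. By \eqref{nonsplit} and Claims \ref{special}--\ref{lip},
$$0\ge\Fut_\be(v)\ge F_\be(w_0)+\tfrac12F_0(w)+\tfrac s2|c_1-c_2|+(1-2s)d.$$
All four terms on the right are nonnegative, so they vanish. Thus $\delta=1$, the valuation $w$ is critical, $v=v_w$, and $F_\be(w)=0$ by \eqref{crit}. This proves the assertions on K-semistability and uniform K-stability.

If (iii) also holds, then $w$ is the restriction of a product valuation $v'$ on $X$. By K-semistability $\Fut_\be(v')=0$, so the preceding paragraph applies to $v'$ and gives $v'=v_w=v$. Hence every valuation with $\Fut_\be=0$ is a product valuation. By (P1), the pair is K-polystable and carries a KEE metric.
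\end{proof}

\end{document}
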